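\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\scap}[1]{\medskip\noindent\underline{#1}\ }
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{\bf Discretized Light-Cone Quantization:\\
Solving QED in 1+1 dimensions with proven error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a method that computes the continuum bound-state masses of light-cone QED in two dimensions with a proven error. It rests on two theorems about Discretized Light-Cone Quantization, valid for every positive fermion mass and coupling. First, the weight of the higher Fock sectors in a state of bounded mass falls exponentially with the particle number, with explicit constants that do not depend on the harmonic resolution $K$. Second, the spectrum below the two-meson threshold, with all Fock sectors included, converges to that of the continuum light-cone Hamiltonian with an error $O(K^{-\delta})$, $\delta>0$. At fixed accuracy the cost of the low-lying spectrum therefore drops from exponential in $\sqrt K$ to polynomial in $K$. The continuum masses are obtained to accuracy $\varepsilon$ in $\exp O(\log^2(1/\varepsilon))$ arithmetic operations.
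\end{abstract}

{\parindent 0pt \parskip 5pt
{\Large\bf Algorithm Summary}

{\it Nature of the physical problem}\\
The program of Elser, Pauli and Kalloniatis \cite{epk} diagonalizes the mass matrix of QED(1+1) at a finite resolution $K$. The matrix grows faster than any power of $K$ unless the particle number is cut off. The errors from that cut-off and from finite $K$ have so far been estimated by numerical comparison and extrapolation. The problem is to bound both.

{\it Method of solution}
\begin{description}\itemsep 0pt
\item[Step 1:] For the desired accuracy $\varepsilon$, take $K$ of order $\varepsilon^{-1/\delta}$ (Theorem \ref{thm:limit}).
\item[Step 2:] Take a maximal number of pairs $R$ of order $\log(1/\varepsilon)$ (Theorem \ref{thm:fock}).
\item[Step 3:] Build and diagonalize the mass matrix on the states with at most $R$ pairs.
\item[Step 4:] Return the eigenvalues, capped at four times the lowest one.
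\end{description}

{\it Restrictions:} Positive fermion mass, antiperiodic fermions, no gauge zero mode. The continuum statement covers masses up to twice the lightest one.

{\it Run time:} $\exp O(\log^2(1/\varepsilon))$ operations. This is a proven bound, and no computer runs are reported.
}

\bigskip
\noindent{\Large\bf Long Write-Up}

\section{Introduction}

Discretized Light-Cone Quantization (DLCQ) \cite{pb} replaces a field theory by a sequence of finite matrices, labelled by the harmonic resolution $K$. Their eigenvalues are meant to approach the squared masses of the theory as $K\to\infty$. The standard gauge theory example is QED(1+1), the massive Schwinger model. It was treated in \cite{epb} and turned into a general program in \cite{epk}. The method remains a benchmark: a recent calculation \cite{dempsey} diagonalizes the full matrix at $K=53$ in our normalization, where the dimension is $329\,931$, and then extrapolates.

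Two steps in this procedure rest on numerical experience. One is the limit in $K$. For the two-body 't~Hooft equation, van de Sande \cite{vds} found numerical evidence for an error $K^{-2\beta}$, where $x^\beta$ is the endpoint behaviour of the wave function, and noted that a proof was lacking. Slow power laws are also seen in \cite{afkx}. The other step is the neglect of higher Fock sectors. Light-front Tamm--Dancoff calculations with up to six particles support it for the lowest states \cite{mp,hot}, but they do not bound the omitted sectors. Tensor network methods give very precise masses \cite{byrnes,banuls}, again by extrapolation. Proven truncation bounds exist for the electric field on a lattice of fixed spacing \cite{tong}, and quantum algorithms have been analysed for light-cone Yukawa theory at fixed $K$ \cite{kreshchuk}. We know of no earlier proof that the DLCQ spectrum of the massive model converges, and of no bound on its Fock expansion that is uniform in $K$ and exponential in the particle number.

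We prove both here, with a power rate for the convergence. There is no small parameter, since pair creation has the same scaling dimension as the kinetic energy and dominates it at strong coupling. The proofs use the positivity of the interaction, the Pauli principle, and the fact that a pair created at one point leaves the electric field unchanged.

Section 2 sets up the matrix and proves the basic bound on pair creation. Section 3 states the results and derives the cost of the algorithm, and Section 4 concludes. The proofs of the two theorems occupy the appendices.

\section{Light-Cone Hamiltonian Matrix}

\scap{Derivation.}
We work in light-cone gauge with antiperiodic fermions and no gauge zero mode, as in the test run of \cite{epk}. Momenta are measured as fractions of the total. Partons then carry $x\in\{\frac1{2K},\frac3{2K},\dots\}$, and momentum transfers are $q\in\{\frac1K,\frac2K,\dots\}$. We write $\int dq$ for $K^{-1}\sum_q$. With electron and positron operators $b_x,d_x$, put
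\[
T=\sum_x\frac{b_x^\dagger b_x+d_x^\dagger d_x}{x},\qquad
A(q)=\sum_x\bigl(b_x^\dagger b_{x+q}-d_x^\dagger d_{x+q}\bigr),\qquad
B(q)=\sum_{x+y=q}d_yb_x .
\]
The modes of the current are $J(q)=A(q)+B(q)$. Eliminating the constrained fields gives the well-known operator \cite{bergknoff,epb}
\begin{equation}\label{H}
H=m^2T+\mu^2\int\frac{dq}{q^2}\,J(q)^\dagger J(q)
\end{equation}
on neutral states. Here $m>0$ is the fermion mass. We normalize the coupling so that $\mu=g/\sqrt\pi>0$ is the boson mass at $m=0$. The terms $A^\dagger A+B^\dagger B$ contain the contractions and seagulls of \cite{epk}, and $A^\dagger B+B^\dagger A$ contains the forks.

The DLCQ matrix $H_K$ is the block of $H$ with total momentum $P=1$. Its dimension is the number of partitions $p(K)=\exp[(\pi\sqrt{2/3}+o(1))\sqrt K]$. For example, $p(10)=42$ in the test run of \cite{epk}. The block of $H$ with any other total momentum $P>0$ is $P^{-1}H_{KP}$.

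\scap{Notation.}
We write $O[\psi]=\langle\psi,O\psi\rangle$ and
\[
\tn{X\psi}^2=\int\frac{dq}{q^2}\,\|X(q)\psi\|^2 .
\]
The number of pairs is $N$, and $\psi_N$ is the component of $\psi$ with $N$ pairs. At $P=1$ the Cauchy--Schwarz inequality gives $T\ge4N^2$.

The eigenvalues of $H_K$ are $\lambda_1(K)\le\lambda_2(K)\le\dots$. Those of its submatrix with $N\le R$ are $\lambda_j(K,R)$. We set them to $+\infty$ when $j$ exceeds the dimension. Constants $c$, and those implied by $\lesssim$, depend only on $m$ and $\mu$.

To define the continuum problem, take a finite sequence of smooth antisymmetric wave functions $\psi_N$, compactly supported in the open simplices $\{x_i>0,\ \sum_{i=1}^{2N}x_i=1\}$. Sample them on the grid with the factor $K^{1/2-N}$. The norm and $H_K[\psi]$ are then Riemann sums. They converge, because neutrality makes $A(q)\psi/q$ a bounded sum of difference quotients. The limit $H_\infty[\psi]$ is the quadratic form of the continuum light-cone Hamiltonian used in \cite{bergknoff,mp,hot}. We denote its min--max values by $\nu_1\le\nu_2\le\dots$. The two-body trial function $x(1-x)$ shows that
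\begin{equation}\label{nu1}
4m^2\le\nu_1\le5m^2+\tfrac{10}3\mu^2 .
\end{equation}

\scap{Matrix elements.}
The term $B^\dagger B$ is a two-body operator, so a direct estimate of it by $T$ loses a factor $N$. The Pauli principle removes this factor.

\begin{lemma}\label{lem:pair}
For every $K$ and every state, $\tn{B\psi}^2\le T[\psi]$.
\end{lemma}

\begin{proof}
Let $v_x$ be any vectors on which the $d_y$ act, and let $|\beta(y)|\le1$. We claim that for $s>0$
\begin{equation}\label{pauli}
\int_{q\le s}dq\,\Bigl\|\sum_{x+y=q}\beta(y)\,d_yv_x\Bigr\|^2\le s\sum_{x<s}\|v_x\|^2 .
\end{equation}
We may assume that $Ks$ is an integer. Put $d(z)=\sum_{y<s}\beta(y)e^{iyz}d_y$ and $v(z)=\sum_{x<s}e^{ixz}v_x$. The anticommutation relations give $\|d(z)\|^2=\sum_{y<s}|\beta(y)|^2\le Ks$. The vectors on the left of (\ref{pauli}) are Fourier coefficients of $d(z)v(z)$, so Parseval's identity proves the claim.

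Now let $w$ decrease to zero. Take $v_x=\alpha(x)b_x\psi$ and integrate (\ref{pauli}) against $|w'(s)|\,ds$. This gives
\begin{equation}\label{pauliw}
\int dq\,w(q)\Bigl\|\sum_{x+y=q}\alpha(x)\beta(y)\,d_yb_x\psi\Bigr\|^2
\le\sum_x|\alpha(x)|^2\|b_x\psi\|^2\int_x^\infty s\,|w'(s)|\,ds .
\end{equation}
The same holds with $b$ and $d$ exchanged. For $w=q^{-2}$ the last integral is $2/x$. Averaging the two versions with $\alpha=\beta=1$ proves the lemma.
\end{proof}

\section{Features of the Algorithm}

\subsection{General Run Features}

The first result controls the particle number cut-off.

\begin{theorem}\label{thm:fock}
Let $E>0$, and let $a>0$ satisfy $\sinh a<m/\mu$. Put
\[
\kappa=m^2-\mu^2\sinh^2a,\qquad
c_a=1+\frac{\mu}{\sqrt\kappa}+\frac{\mu^2\cosh a}{\kappa},\qquad
w_R=2\exp\Bigl[-2a\Bigl(R-\sqrt{E/2\kappa}\Bigr)\Bigr].
\]
For every $K$, any unit vector $\psi$ in the span of the eigenvectors of $H_K$ with eigenvalue at most $E$ satisfies
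\[
\sum_{N>R}\|\psi_N\|^2\le w_R .
\]
If $\lambda_j(K)\le E$ and $w_R\le\frac14$, then
\begin{equation}\label{enclose}
\lambda_j(K,R)-4c_aEw_R\le\lambda_j(K)\le\lambda_j(K,R).
\end{equation}
\end{theorem}

The second controls the resolution. Let $\Theta=4\nu_1$ be the two-meson threshold and put $M_j^2=\min(\nu_j,\Theta)$.

\begin{theorem}\label{thm:limit}
For all $m,\mu>0$ there are $c,\delta>0$ such that, for all $j$ and $K$,
\[
\bigl|\min(\lambda_j(K),\Theta)-M_j^2\bigr|\le cK^{-\delta}.
\]
\end{theorem}

Thus the mass gap and every level below threshold converge at a power rate, with the correct multiplicities, and no spurious level survives there. Taking $j>p(K)$ gives $\nu_j\ge\Theta-cK^{-\delta}$. The continuum spectrum below $\Theta$ therefore consists of isolated bound states.

\begin{corollary}\label{cor}
Fix $m,\mu>0$ and let $\varepsilon$ be small.
\begin{enumerate}
\item[(i)] For fixed $E$, the eigenvalues of the full matrix $H_K$ below $E$ can be found to accuracy $\varepsilon$ in $K^{O(\log(1/\varepsilon))}$ arithmetic operations.
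\item[(ii)] All the $M_j^2$ can be found to accuracy $\varepsilon$ in $\exp O(\log^2(1/\varepsilon))$ arithmetic operations.
\end{enumerate}
\end{corollary}

\begin{proof}
There are at most $K^{2N-1}$ states with $N$ pairs. For $K\ge2$ the submatrix with $N\le R$ therefore has dimension at most $K^{2R}$, and it can be assembled and diagonalized in $K^{O(R)}$ operations. By (\ref{enclose}), $R=O(\log(1/\varepsilon))$ suffices, which proves (i).

For (ii) take $E=20m^2+\frac{40}3\mu^2$, so that $E\ge\Theta$ by (\ref{nu1}). For large $K$ and $R$ the two theorems show that $\min(\lambda_j(K,R),4\lambda_1(K,R))$ differs from $M_j^2$ by $O(K^{-\delta}+e^{-2aR})$. Take $K$ of order $\varepsilon^{-1/\delta}$.
\end{proof}

For comparison, the full matrix at this resolution has a dimension exponential in $\varepsilon^{-1/(2\delta)}$.

\subsection{Proof structure}

The argument has three parts.
\begin{itemize}
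\item Appendix \ref{app:fock} proves Theorem \ref{thm:fock}. It applies the exponential weight method of Combes and Thomas \cite{ct} and Agmon \cite{agmon} to the number of pairs. Lemma \ref{lem:pair} makes it work at all couplings.
\item Appendix \ref{app:soft} shows that partons with $x\le\eta$ can be removed at an energy cost $O(\eta^\gamma)$, uniformly in $K$. Long flux strings create soft pairs, so they have to be removed at the same time. The last step is a version of Widman's hole-filling argument \cite{widman}.
\item Appendix \ref{app:limit} proves Theorem \ref{thm:limit}. Without soft partons, $H$ is the Coulomb energy plus an operator of short range in $x^-$. A compact cluster can then be moved from one box to another, while separated clusters cost at least $\Theta$. This follows the geometric proof of the Hunziker--van Winter--Zhislin theorem \cite{cfks}, with a splitting of Fock space as in \cite{dg}.
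\end{itemize}

\subsection{Reliability and Uses}

All constants in Theorem \ref{thm:fock} are explicit, and any variational upper bound on $\lambda_j(K)$ may serve as $E$. A run of the program of \cite{epk} with the maximal particle number set to $2R$ thus encloses the eigenvalue of the full matrix from both sides, once $w_R\le\frac14$. At the coupling $g=2.38\,m$ of its test run one may take $e^{2a}=3.9$. Each additional pair then reduces the bound by that factor.

We have not evaluated or optimized $c$ and $\delta$ in Theorem \ref{thm:limit}. The proof gives a small $\delta$, and it does not establish the exponent $2\beta$ suggested by the two-body problem \cite{vds}. Corollary \ref{cor} is an asymptotic guarantee, and it does not by itself improve the numerical values of \cite{byrnes,banuls}.

\section{Concluding Remarks}

For light-cone QED(1+1), both approximations in the procedure of \cite{epk} are now controlled at every coupling. The error is exponentially small in the particle number cut-off and power-like in the resolution. Together these bounds give the continuum bound-state masses in quasi-polynomial time.

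Three questions remain open. One is the sharp value of $\delta$. Another is the treatment of states above $2M_1$ that are kept stable by a symmetry. The third is a proof that the light-cone Hamiltonian (\ref{H}) has the same masses as the equal-time theory, with a suitable matching of parameters. An extension to QCD(1+1) would need a replacement for the string length of Appendix \ref{app:soft}, since the colour field is not a function of the parton positions alone.

\appendix
\numberwithin{equation}{section}

\section{Particle number cut-off}\label{app:fock}

We use the following variational fact here and in Appendix \ref{app:limit}.

\begin{lemma}\label{lem:trial}
Let $\psi\mapsto\psi'$ be a linear map from the span of the first $j$ eigenvectors of $H_K$ into the block $P=1$. Suppose $\|\psi'\|\le\frac12\|\psi\|$ and $H[\psi']\le\epsilon\|\psi\|^2$. Then the vectors $\xi=\psi-\psi'$ form a $j$-dimensional space on which $H[\xi]\le(\lambda_j(K)+4\epsilon)\|\xi\|^2$.
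\end{lemma}

\begin{proof}
Let $\lambda=\lambda_j(K)$. Since $\|(\lambda-H)\psi\|^2\le\lambda\,(\lambda-H)[\psi]$, we have
\[
2|\langle(\lambda-H)\psi,\psi'\rangle|\le(\lambda-H)[\psi]+\lambda\|\psi'\|^2 .
\]
Expanding gives $(H-\lambda)[\xi]\le H[\psi']$. Finally, $\|\xi\|\ge\frac12\|\psi\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fock}]
Let $G=e^{aN}$ and $\phi=G\psi$. The operator $A$ conserves $N$ and $B$ lowers it by one, so $JG^{\pm1}=G^{\pm1}(A+e^{\pm a}B)$. With Lemma \ref{lem:pair} this gives
\begin{align}
\Re\langle G\psi,GH\psi\rangle
&=m^2T[\phi]+\mu^2\tn{(A+\cosh a\,B)\phi}^2-\mu^2\sinh^2a\,\tn{B\phi}^2\notag\\
&\ge\kappa T[\phi]+\mu^2\tn{(A+\cosh a\,B)\phi}^2 .\label{agmon}
\end{align}
Let $\mathcal V$ be the span in the theorem, and let $\sigma$ be the maximum of $\|G\psi\|$ over its unit vectors. A maximizer is an eigenvector of the compression of $G^2$ to $\mathcal V$, and $H\psi\in\mathcal V$. For this vector the left side of (\ref{agmon}) equals $\sigma^2H[\psi]\le E\|\phi\|^2$. Hence
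\[
\sum_N(4\kappa N^2-E)\|\phi_N\|^2\le0 .
\]
The bracket is at least $E$ for $N\ge N_0=\sqrt{E/2\kappa}$, and at least $-E$ otherwise. Therefore $\sigma^2\le2\sum_{N<N_0}\|\phi_N\|^2\le2e^{2aN_0}$, which proves the first claim.

Now let $\psi$ be any unit vector in $\mathcal V$. Then $\|G\psi\|\le\sigma$ and $\|GH\psi\|\le E\sigma$. By (\ref{agmon}) and Lemma \ref{lem:pair},
\[
\tn{B\phi}\le\sigma\sqrt{E/\kappa},\qquad
\mu\tn{A\phi}\le\sigma\sqrt E\,\bigl(1+\mu\cosh a/\sqrt\kappa\bigr).
\]
Put $\psi_>=\sum_{N>R}\psi_N$. Only the fork between the sectors $R$ and $R+1$ connects $\psi_>$ to the rest of $\psi$, so
\begin{equation}\label{tail}
H[\psi_>]\le|\langle\psi_>,H\psi\rangle|+\mu^2\tn{B\psi_{R+1}}\,\tn{A\psi_R}
\le c_aE\sigma^2e^{-2aR}\le c_aEw_R .
\end{equation}
Lemma \ref{lem:trial} with $\psi'=\psi_>$ and the min--max principle give (\ref{enclose}).
\end{proof}

\section{Removal of soft partons}\label{app:soft}

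\scap{Position space.}
Enlarge the Fock space by allowing parton momenta of both signs. States are then antiperiodic functions of positions $z_i$ on a circle of length $\ell=2\pi K$, with $x_i=-i\partial/\partial z_i$. The original states, with all $x_i>0$, will be called \emph{physical}, and $\Pi$ projects onto them.

Let $e_i=\pm1$ be the charges and put $\rho(q)=\sum_ie_ie^{-iqz_i}$. This operator only lowers momenta, so $\Pi\rho=A\Pi$. For physical $\psi$, the terms of $(1-\Pi)\rho\psi$ have different partons at negative momentum and are orthogonal. Hence
\[
\|\rho(q)\psi\|^2=\|A(q)\psi\|^2+\sum_i\|\one_{x_i<q}\psi\|^2 .
\]
Let the electric field $\cE(z)$ be an integer-valued step function that jumps by $e_i$ at $z_i$, and let $\bar\cE$ be its mean. Define the Coulomb energy and the string length by
\begin{equation}\label{CL}
C=\int\frac{dq}{q^2}|\rho(q)|^2=\pi\int_0^\ell(\cE-\bar\cE)^2dz,\qquad
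L=\min_{n\in\mathbb Z}\int_0^\ell|\cE-n|\,dz .
\end{equation}
The two forms of $C$ agree by Parseval's identity. On physical states
\begin{equation}\label{CA}
C[\psi]=\tn{A\psi}^2+T'[\psi],\qquad T'=\sum_i\tau(x_i),\qquad
\frac1{x+1/(2K)}\le\tau(x)=\int_{q>x}\frac{dq}{q^2}\le\frac1x .
\end{equation}
The function $L$ is $1$-Lipschitz in each $z_i$, and $|\rho(q)|\le qL$. It does not change when a coincident electron and positron are removed. Choosing $n$ nearest to $\bar\cE$ shows that $L\le4C/\pi$. With Lemma \ref{lem:pair} we obtain, as forms on physical states,
\begin{equation}\label{equiv}
T+L\lesssim C\lesssim H\lesssim C .
\end{equation}

\scap{The cut-off.}
Fix a smooth nonincreasing function $f$ with $f=1$ on $[0,\frac12]$ and $f=0$ on $[1,\infty)$. For $0<\eta\le1$ put
\[
h=\Pi f(\eta T),\qquad F=f(\eta L),\qquad\hat F=\Pi F\Pi,\qquad S_\eta=hFh,\qquad D_\eta=1-S_\eta .
\]
These operators conserve $N$ and $P$. On the range of $h$ we have $\sum_i\eta/x_i<1$, so every momentum exceeds $\eta$.

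\begin{proposition}\label{prop:soft}
There is $\gamma>0$ such that $H[D_\eta\psi]\lesssim\eta^\gamma\|H\psi\|^2$ for all $K$, all $\eta$ and all physical $\psi$ with $P=1$.
\end{proposition}

The rest of this appendix is the proof. We measure the energy of a state near the scale $\eta$ by
\begin{align*}
\Omega&=\sum_i\omega(x_i),\qquad\omega(x)=\eta^{1/4}(\eta+|x|)^{-5/4},\\
t_\eta[\phi]&=\Omega[\phi]+\eta^{-1}\|\min(1,\eta T)\phi\|^2,\\
e_\eta[\phi]&=t_\eta[\phi]+\eta^{-1}\|\min(1,\eta L)\phi\|^2
+\int\frac{dq}{q^2}\min\Bigl(\frac q\eta,\frac\eta q\Bigr)^{1/4}\|J(q)\phi\|^2 .
\end{align*}
By (\ref{equiv}), $e_\eta[\phi]\lesssim H[\phi]$. Throughout, $\phi$ is physical with $P=1$, and $\phi'=h\phi$.

\scap{One-particle bounds.}
Fix all positions but one. Then $|F|\le1$ and $\|[x,F]\|\lesssim\eta$. So $F$ is uniformly bounded in the norm $\|(\eta+|x|)^p\,\cdot\,\|$ for $p=0,1$, and for $|p|\le1$ by interpolation and duality. The case $p=-5/8$ gives
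\begin{equation}\label{Fomega}
\Omega[\hat F\phi']\lesssim\Omega[\phi].
\end{equation}
Next let $\pi^+$ and $\pi^-$ project onto $x\ge s_0$ and $x<s_0$, and put $\Delta=\eta+|x-s_0|$. For fixed $0<p<1$,
\begin{equation}\label{hankel}
\|\Delta^p\,\pi^\mp F\pi^\pm\,\Delta^{1-p}\|\lesssim\eta .
\end{equation}
Indeed, for $G=\pi^-F\pi^+$ the operator $G'=\Delta G+G\Delta=2\eta G-[x,G]$ has norm $\lesssim\eta$, and $G=\int_0^\infty e^{-u\Delta}G'e^{-u\Delta}du$. Apply the Cauchy--Schwarz inequality in $u$ with weights $u^{\pm(2p-1)}$. The integral $\int_0^\infty u^{2p-1}\Delta^{2p}e^{-2u\Delta}du$ is a finite constant, as is the one with $1-p$ in place of $p$. This proves one case of (\ref{hankel}), and the other follows by taking adjoints.

We also need to know that $F$ creates few soft partons:
\begin{equation}\label{leak}
\|(1-h)F\phi'\|^2\lesssim\eta\,t_\eta[\phi].
\end{equation}
The unphysical part contributes at most $\sum_i\|\one_{x_i<0}F\phi'\|^2\lesssim\eta\,\Omega[\phi]$, by (\ref{hankel}) with $s_0=0$ and $p=\frac14$.

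For the physical part put $u_i=\eta/(x_i+i\eta)$ and $U=\sum_iu_i$. Since $[u_i,F]=-\eta^{-1}u_i[x_i,F]u_i$, we have
\[
UF\phi'=FU\phi'+\sum_iu_i\zeta_i,\qquad\|\zeta_i\|\lesssim\|u_i\phi'\| .
\]
For physical momenta all $u_i$ lie in one quadrant, so $|U|\ge\sum_i|u_i|/\sqrt2$. This is $\gtrsim1$ wherever $h\ne1$. Dividing by $U$ there gives
\[
\|\Pi(1-h)F\phi'\|^2\lesssim\|U\phi'\|^2+\sum_i\|u_i\phi'\|^2\lesssim\|\eta T\phi'\|^2\le\|\min(1,\eta T)\phi\|^2 ,
\]
and (\ref{leak}) follows.

\scap{Commutators with $A$.}
Put
\[
k(q,x)=\one_{x>\eta}\,\min(1,q/x)^2\,\frac{\eta}{\eta+|x-q|}.
\]
We claim that
\begin{equation}\label{Acomm}
\|[A(q),h]\phi\|^2+\|h[A(q),\hat F]\phi'\|^2\lesssim\sum_i\|k(q,x_i)^{1/2}\phi\|^2 .
\end{equation}
At final momenta $x'$, the first vector equals $\sum_i\xi_i$. Here $\xi_i=e_i\,(h(x)-h(x'))\,\phi(x)$, and $x$ is obtained from $x'$ by raising the $i$th entry to $x_i=x_i'+q$. If some $\xi_i\ne0$, then $\eta T(x)<1$, so $x_i>\eta$ and $\sum_n\min(1,\eta/x_n')\le2$. Therefore
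\[
\Bigl|\sum_i\xi_i\Bigr|^2\le2\sum_i\max(1,x_i'/\eta)\,|\xi_i|^2,\qquad
|h(x)-h(x')|\lesssim\min\Bigl(1,\frac{\eta q}{x_ix_i'}\Bigr).
\]
For $x_i'>\eta$ the resulting weight is $\lesssim(q/x_i)^2\eta/x_i'$. For $x_i'\le\eta$ it is $\lesssim(q/x_i)^2$, because either $q\ge x_i/2$ or $x_i'>\eta/2$. In both cases it is $\lesssim k(q,x_i)$.

The second vector is $hF(1-\Pi)\rho\phi'=h\sum_i\xi_i$, now with $\xi_i=e_i\Pi F\one_{x_i<0}e^{-iqz_i}\phi'$. On the support of $h$ we have $|\sum_i\xi_i|^2\le\sum_i(x_i/\eta)|\xi_i|^2$. Then (\ref{hankel}) with $s_0=0$ and $p=\frac12$ gives the weight $\one_{\eta<x_i<q}\,\eta/(\eta+q-x_i)$. This proves (\ref{Acomm}).

Let $w(q)=\eta^{-1/4}\max(q,\eta)^{-7/4}$. Splitting the sum over $q$ at $x/2$ and $2x$ gives
\begin{equation}\label{ksum}
\int_{q>\eta}dq\,w(q)k(q,x)\lesssim\one_{x>\eta}\frac1x\Bigl(\frac\eta x\Bigr)^{3/4}\log\Bigl(2+\frac x\eta\Bigr)\lesssim\omega(x).
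\end{equation}
For $q\le\eta$ we have $k(q,x)\lesssim(q^2/\eta)\,\omega(x)$.

\scap{Commutators with $B$.}
We claim that
\begin{equation}\label{Bcomm}
\int_{q>\eta}dq\,w(q)\Bigl(\|[B(q),h]\phi\|^2+\|[B(q),\hat F]\phi'\|^2\Bigr)\lesssim\Omega[\phi].
\end{equation}
For the first term, extend $f$ to a smooth function of compact support on $\mathbb R$, and write $h=\int\hat f(t)e^{it\eta T}dt$ on physical states. With $u(x)=e^{it\eta/x}$,
\[
[B(q),e^{it\eta T}]=e^{it\eta T}\sum_{x+y=q}\bigl\{(u(x)-1)u(y)+(u(y)-1)\bigr\}d_yb_x .
\]
Apply (\ref{pauliw}) with $|\alpha|=|u-1|\lesssim(1+|t|)\eta/(\eta+x)$. Since $\int_x^\infty s|w'|ds\lesssim\eta^{-1/4}(\eta+x)^{-3/4}$, the result is $\lesssim(1+|t|)^2\Omega[\phi]$. The rapid decay of $\hat f$ then bounds the first term.

For the second term fix $N$, and let $x,y$ be the momenta of the first electron and the first positron. On wave functions, $B(q)$ acts as $\pm N\sum_{x+y=q}$. Let $\tilde B(q)$ be the same sum over momenta of both signs. It takes a Fourier coefficient of the wave function at coincident positions of the two partons. Such a pair does not affect $L$, so $\tilde BF=F\tilde B$. By the Cauchy--Schwarz inequality, for any weight $v>0$,
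\begin{equation}\label{CS}
\int dq\,\|\tilde B(q)\xi\|^2\le N^2\Bigl(\frac1K\sum_x\frac1{v(x)}\Bigr)\|v(x)^{1/2}\xi\|^2 ,
\end{equation}
where $x$ runs over the values that occur in $\xi$. The same holds with $y$ in place of $x$.

Let $s=2^n\eta$ with $n\ge1$, and consider $q\le s$. Split $\phi'=\xi_0+\xi_1+\xi_2$ according to the three cases
\[
x,y\le4s;\qquad x>4s;\qquad x\le4s<y .
\]
Write $\langle u\rangle=\sum_i\|u(x_i)^{1/2}\phi'\|^2$ and $I_n'=\int_{q\le s}dq\,\|[B,\hat F]\xi_n\|^2$. On the support of $\phi'$, at most $4s/\eta$ partons have momentum at most $4s$. For $\xi_0$ and $\xi_2$ this replaces one factor $N$ in (\ref{CS}) by $4s/\eta$. The other factor $N$ produces the sum in $\langle\cdot\rangle$.
\begin{itemize}
\item We have $[B,\hat F]\xi_0=-\Pi\tilde B(\one_{x<0}+\one_{y<0})F\xi_0$. Use (\ref{CS}) with $v=(\eta+|\cdot|)^{3/2}$ in the negative variable, and (\ref{hankel}) with $s_0=0$, $p=\frac34$. This gives $I_0'\lesssim s\,\langle(\eta/x)^{1/2}\one_{x\le4s}\rangle$.
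\item We have $B\xi_1=0$, and only $\one_{0<x<s}F\xi_1$ contributes to $B\hat F\xi_1$. This vector is still antisymmetric in all positrons, so (\ref{pauli}) gives $I_1'\le sN\|\one_{x<s}F\xi_1\|^2$. By (\ref{hankel}) with $s_0=2s$, $p=\frac14$, we get $I_1'\lesssim\eta^2s^{1/2}\langle x^{-3/2}\rangle$.
\item We have $B\xi_2=0$, and only $\one_{0<y<s}F\xi_2$ contributes. Use (\ref{CS}) in $y$ with $v=1$, and the same case of (\ref{hankel}). This gives $I_2'\lesssim\eta s^{3/2}\langle x^{-3/2}\rangle$.
\end{itemize}
Multiply by $w(s)$ and sum over the dyadic values of $s$. The total is $\lesssim\langle\eta^{1/4}x^{-5/4}+\eta^{1/2}x^{-3/2}\rangle$. This is $\lesssim\Omega[\phi]$, because all momenta in $\phi'$ exceed $\eta$. Summing over $N$ proves (\ref{Bcomm}).

\scap{The commutator with $H$.}
Let $X(q)=J(q)S_\eta$ for $q\le\eta$, and $X(q)=[J(q),S_\eta]$ for $q>\eta$. Then
\begin{equation}\label{X}
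\int\frac{dq}{q^2}\max\Bigl(\frac q\eta,\frac\eta q\Bigr)^{1/4}\|X(q)\phi\|^2\lesssim e_\eta[\phi].
\end{equation}
For $q>\eta$ this follows from $[J,S_\eta]=[J,h]\hat Fh+h[J,\hat F]h+h\hat F[J,h]$, together with (\ref{Fomega}) and (\ref{Acomm})--(\ref{Bcomm}).

For $q\le\eta$ we have $B(q)h=0$, and so $X\phi=[A,h]\hat F\phi'+h\rho F\phi'$. Use (\ref{Acomm}) and (\ref{Fomega}) on the first term. On the second use $|\rho|F\le(q/\eta)\min(1,\eta L)$ and $\|\phi-\phi'\|\le2\|\min(1,\eta T)\phi\|$. The result is $\|X\phi\|^2\lesssim(q^2/\eta)\,e_\eta[\phi]$, which completes the proof of (\ref{X}).

Since $S_\eta$ is self-adjoint and $h$ commutes with $T$,
\[
\langle\phi,[H,S_\eta]\psi\rangle=-m^2\sum_i\langle x_i^{-1}h\phi,[x_i,F]\,x_i^{-1}h\psi\rangle
+\mu^2\int\frac{dq}{q^2}\bigl(\langle J\phi,X\psi\rangle-\langle X\phi,J\psi\rangle\bigr).
\]
Now $\eta/x^2\lesssim\omega(x)$ for $x>\eta$. With (\ref{X}) we find
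\begin{equation}\label{HS}
|\langle\phi,[H,S_\eta]\psi\rangle|\lesssim e_\eta[\phi]^{1/2}e_\eta[\psi]^{1/2}\lesssim H[\phi]^{1/2}e_\eta[\psi]^{1/2}.
\end{equation}

\scap{Summing over scales.}
Normalize $\|H\psi\|=1$, so that $\|\psi\|\lesssim1$ and $H[\psi]\lesssim1$. By (\ref{equiv}),
\[
\|D_\eta\psi\|\le2\|(1-h)\psi\|+\|(1-F)\psi\|\lesssim\eta^{1/2}.
\]
Insert this and (\ref{HS}) into $H[D_\eta\psi]=\langle D_\eta^2\psi,H\psi\rangle-\langle D_\eta\psi,[H,S_\eta]\psi\rangle$. We obtain
\begin{equation}\label{cacc}
H[D_\eta\psi]\lesssim e_\eta[\psi]+\eta^{1/2}.
\end{equation}
For $0<\gamma\le\frac18$ define
\[
Z_T=T^{1+\gamma}[\psi],\qquad Z_L=L^{1+\gamma}[\psi],\qquad
Z_J=\int\frac{dq}{q^{2+\gamma}}\|J(q)\psi\|^2,\qquad Z=Z_T+Z_L+Z_J .
\]
These are finite at fixed $K$. Using $\sum_ix_i^{-1-\gamma}\le T^{1+\gamma}$, the definitions give
\begin{equation}\label{int}
e_\eta[\psi]\lesssim\eta^\gamma Z,\qquad
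\int_0^1\frac{d\eta}{\eta^{1+\gamma}}\,e_\eta[\psi]\lesssim Z,\qquad
\int_0^1\frac{d\eta}{\eta^{1+\gamma}}\,t_\eta[\psi]\lesssim Z_T ,
\end{equation}
with constants independent of $\gamma$. It remains to show that $Z\lesssim1$ for some $\gamma$.

The left side of (\ref{cacc}) controls all scales beyond $\eta$. For any $\Lambda\ge2$,
\begin{align*}
T[\one_{\eta T\ge1}\psi]&\lesssim H[D_\eta\psi],\\
\int_{q\le\eta}\frac{dq}{q^2}\|J\psi\|^2&\lesssim H[D_\eta\psi]+e_\eta[\psi],\\
L[\one_{1\le\eta L\le\Lambda}\psi]&\lesssim H[D_\eta\psi]+\Lambda\,t_\eta[\psi].
\end{align*}
The first line holds because $S_\eta\psi$ vanishes where $\eta T\ge1$. The second follows from $J\psi=JD_\eta\psi+X\psi$ and (\ref{X}). For the third, $F$ vanishes where $\eta L\ge1$, so there $\psi=D_\eta\psi-(1-h)Fh\psi$. Then apply (\ref{equiv}) and (\ref{leak}).

Integrate the three lines against $\eta^{-1-\gamma}d\eta$ over $(0,1]$. The first two produce the weights $(T^\gamma-1)/\gamma$ and $(q^{-\gamma}-1)/\gamma$. The third produces at least $L^\gamma\Lambda^{-\gamma}\log\Lambda$ on the set $L\ge\Lambda$, and off this set $L^{1+\gamma}\le\Lambda^\gamma L$. If $\Lambda^\gamma\le2$, then (\ref{cacc}) and (\ref{int}) give
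\[
Z_T+Z_J\lesssim\gamma Z+1,\qquad Z_L\lesssim\frac{Z+\Lambda Z_T}{\log\Lambda}+1 .
\]
Hence $Z\le c\,(\gamma\Lambda+1/\log\Lambda)Z+c\Lambda$, with $c$ independent of $\gamma$ and $\Lambda$. Choose first $\Lambda$ large and then $\gamma$ small, so that the coefficient of $Z$ is below $\frac12$. Then $Z\lesssim1$, and Proposition \ref{prop:soft} follows from (\ref{cacc}) and (\ref{int}). \qed

\section{Comparison of two resolutions}\label{app:limit}

Sampling smooth trial functions gives
\begin{equation}\label{limsup}
\limsup_{K\to\infty}\lambda_j(K)\le\nu_j .
\end{equation}
So $\lambda_*=\liminf_K\lambda_1(K)$ lies in $[4m^2,\nu_1]$. In this appendix we put $\Theta=4\lambda_*$, and we show at the end that $\lambda_*=\nu_1$. The main claim is that, for all $j$, $K$ and $K'$,
\begin{equation}\label{compare}
\min(\lambda_j(K'),\Theta)\le\lambda_j(K)+cK_0^{-\delta},\qquad K_0=\min(K,K').
\end{equation}
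We may assume that $\lambda_j(K)<\Theta$ and that $K_0$ is large.

\scap{Trial states.}
Let $\eta$ be small and $R=\lceil1/\eta\rceil$. The symbol $\cA$ denotes quantities bounded by a fixed power of $1/\eta$, independently of the resolutions.

Apply Lemma \ref{lem:trial} with $\psi'=\psi_>+\one_{N\le R}D_\eta\psi$. Its energy is $\lesssim\eta^\gamma\|\psi\|^2$, by (\ref{tail}), Proposition \ref{prop:soft} and (\ref{equiv}), since $C$ conserves $N$. We obtain a $j$-dimensional space $\mathcal X$ of physical states with $P=1$, $N\le R$ and all $x_i>\eta$. On it
\begin{equation}\label{trial}
H[\xi]\le(\lambda_j(K)+c\eta^\gamma)\|\xi\|^2 .
\end{equation}

\scap{A short-range operator.}
We work in the enlarged space of Appendix \ref{app:soft}, restricted to $1\le N\le R$. We also allow several disjoint circles of equal length, each of them neutral. In that case $H$, $C$, $P$, $N$ and the operator $Y$ below are summed over the circles.

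Let $\chi$ be a smooth cut-off that equals $1$ on $[\eta/4,3]$ and is supported in $[\eta/8,4]$. Put $B_\chi(q)=\sum_{x+y=q}\chi(x)\chi(y)d_yb_x$ and
\[
Y=(m^2-\mu^2)\sum_i\frac{\chi(x_i)}{x_i}
+\mu^2\int\frac{dq}{q^2}\bigl(\rho^\dagger B_\chi+B_\chi^\dagger\rho+B_\chi^\dagger B_\chi\bigr).
\]
By (\ref{CA}), as forms on physical states with all $x_i\in[\eta/4,3]$,
\begin{equation}\label{HY}
0\le H-(\mu^2C+Y)=\mu^2(T-T')\le\cA/K .
\end{equation}
Take smooth functions $\chi_1,\chi_2$ with values in $[0,1]$. Let $\chi_1=1$ on $[\eta,1]$, with support in $[\eta/2,2]$. Let $\chi_2(1)=1$, with support in $[1-\eta,1+\eta]$. All three cut-offs have $n$th derivatives $O(\eta^{-n})$. The operator
\[
\Xi=\sum_i\bigl(1-\chi_1(x_i)\bigr)+1-\chi_2(P)
\]
vanishes on $\mathcal X$. It satisfies $\Xi\ge1-\Pi_0$, where $\Pi_0$ projects onto the states with all $x_i\in[\eta/2,2]$ and $|P-1|\le\eta$.

Apart from the diagonal term $2N+1$, the operators $Y$ and $\Xi$ consist of four kinds of terms in position space:
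\begin{itemize}\itemsep 0pt
\item a convolution in one position;
\item creation or annihilation of a pair near another parton;
\item replacement of one pair by another;
\item a weighted average of translations of the whole configuration.
\end{itemize}
In each case the kernel depends on differences of positions. Its Fourier coefficients sample a smooth, compactly supported function that does not depend on $K$. For the fork, for example, the kernel is
\[
\frac1{2\pi K^2}\sum_{x,y}\frac{\chi(x)\chi(y)}{(x+y)^2}\,e^{ix(z_i-z)+iy(z_i-z')},
\]
where $z,z'$ are the positions of the pair. By Poisson summation, each kernel is the (anti)periodization of a $K$-independent Schwartz function, and any fixed seminorm of that function is at most $\cA$. The combinatorial factors are polynomial in $R$. Schur's test therefore gives $\|Y\|+\|\Xi\|\le\cA$, for any number of circles.

Next we construct a map back to physical states. Let $d$ be the largest of the distances of the $x_i$ from $[\eta/2,2]$ and of $P$ from $[1-\eta,1+\eta]$. Put
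\[
\vartheta=\tfrac\pi2\min(1,4d/\eta),\qquad\Gamma=\cos\vartheta,\qquad\bar\Gamma=\sin\vartheta .
\]
On the range of $\Gamma$, all $x_i$ lie in $[\eta/4,3]$ and $P\le1+2\eta$. Consider
\[
W=\mu^2(\Gamma C\Gamma+\bar\Gamma C\bar\Gamma-C)+\Gamma Y\Gamma-Y+\Theta\bar\Gamma^2 .
\]
The off-diagonal terms of $C$ shift two momenta by $\pm q$. In the first bracket they are multiplied by $\cos(\vartheta-\vartheta')-1=O(\min(1,q/\eta)^2)$, where $\vartheta,\vartheta'$ are the values before and after the shift. That bracket thus has norm $\lesssim R^2/\eta$, and $\|W\|\le\cA$. Also $\Pi_0W\Pi_0=0$. It follows that $W\le\eta+\cA_0(1-\Pi_0)$ with $\cA_0=\cA+\cA^2/\eta$.

Fix one such $\cA_0$ for all resolutions, and define
\[
Q=\mu^2C+Y+\cA_0\Xi .
\]
Dropping $\bar\Gamma C\bar\Gamma\ge0$ and using (\ref{HY}), we get for every state $\zeta$ of the enlarged space
\begin{equation}\label{return}
Q[\zeta]\ge\Theta\|\zeta\|^2+(H-\Theta)[\Gamma\zeta]-(\eta+\cA/K)\|\zeta\|^2 .
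\end{equation}
On $\mathcal X$ we have $Q[\xi]\le H[\xi]$.

Finally, cut off each Schwartz kernel before periodization. Keep only the part where the points involved are within $r$ of each other, or where the translation is by at most $r$. This defines a self-adjoint operator $Q_r$ with $\|Q-Q_r\|\le\cA/r$. Let $\Lambda\ge r$ and $2\pi K_0\ge20\Lambda$. Below, ``err'' denotes terms bounded by
\[
c\eta+\cA\bigl(r^{-1}+(r/\Lambda)^{1/2}+\Lambda^2/K_0\bigr).
\]

\scap{Localization.}
The diameter of a configuration is the largest distance on the circle between two of its partons. Let $u_0,u_1$ be functions of the diameter with $u_0^2+u_1^2=1$ and Lipschitz constant $O(1/\Lambda)$. Take $u_0=1$ below $2\Lambda$ and $u_0=0$ above $3\Lambda$.

Each term of $Q_r$ changes the diameter by at most $2r$, and $C$ commutes with $u_0$ and $u_1$. By Schur's test, for a unit vector $\xi\in\mathcal X$,
\begin{equation}\label{ims}
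H[\xi]\ge Q_r[u_0\xi]+Q_r[u_1\xi]-{\rm err}.
\end{equation}

\scap{One cluster.}
A configuration of diameter at most $3\Lambda$ lifts to the real line, uniquely up to a common translation. Since $P=1$, the state $u_0\xi$ lifts to a function that is multiplied by $e^{it}$ under translation by $t$. The space of such functions does not depend on $K$. Wrapping the function onto the circle of resolution $K'$ and multiplying by $\sqrt{K/K'}$ defines an isometry $\iota$ that preserves $P=1$.

The truncated kernels are the same on both circles, so $\iota$ preserves the form of $Q_r-\mu^2C$. If we take $\cE=0$ outside the cluster, then
\begin{equation}\label{zero}
C=\pi\int\cE^2dz-\frac\pi\ell\Bigl(\int\cE\,dz\Bigr)^2,\qquad\Bigl|\int\cE\,dz\Bigr|\le3R\Lambda .
\end{equation}
So $C$ changes by at most $\cA\Lambda^2/K_0$. Applying (\ref{return}) at resolution $K'$ gives
\begin{equation}\label{inner}
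Q_r[u_0\xi]\ge\Theta\|u_0\xi\|^2+(H_{K'}-\Theta)[\Gamma\iota u_0\xi]-{\rm err}.
\end{equation}

\scap{Several clusters.}
Cut the circle into equal arcs of length between $\Lambda/2$ and $\Lambda$, with a uniformly random offset. Call a configuration good if every arc is neutral and no parton is within $r$ of a cut.

The field $\cE$ differs from the minimizing integer in (\ref{CL}) on a set of length at most $L$. If all cuts avoid that set, every arc is neutral. A configuration is therefore bad with probability at most $2(L+4Rr)/\Lambda$. Since $L[\xi]\lesssim1$, there is an offset for which $\zeta=\one_{\rm good}\,u_1\xi$ satisfies $\|u_1\xi-\zeta\|^2\le\cA r/\Lambda$. The function $C$ is nonnegative and the rest of $Q_r$ has norm at most $\cA$, so
\[
Q_r[u_1\xi]\ge Q_r[\zeta]-{\rm err}.
\]

Now place each arc on its own circle of resolution $K''$. This maps $\zeta$ isometrically to a state $\zeta''$. Between good configurations no term of $Q_r-\mu^2C$ reaches across a cut, so this form is unchanged. Equation (\ref{zero}), with $\cE=0$ at the cuts, shows that $C$ increases by at most $\cA\Lambda^2/K_0$.

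Choose $K''\ge K_0$ so large that $\lambda_1(n)\ge\lambda_*-\eta$ for all $n\ge\eta K''/2$. At least two circles are occupied in $\zeta''$, because the diameter was at least $2\Lambda$. In $\Gamma\zeta''$ the occupied circles have momenta $P_\alpha\ge\eta/2$, with $\sum_\alpha P_\alpha\le1+2\eta$. On each such block
\[
H=\sum_\alpha P_\alpha^{-1}H_{K''P_\alpha}\ge(\lambda_*-\eta)\sum_\alpha\frac1{P_\alpha}\ge\frac{4(\lambda_*-\eta)}{1+2\eta}\ge\Theta-c\eta .
\]
Applying (\ref{return}) to $\zeta''$ gives
\begin{equation}\label{outer}
Q_r[u_1\xi]\ge\Theta\|u_1\xi\|^2-{\rm err}.
\end{equation}

\scap{Convergence.}
Combining (\ref{trial}), (\ref{ims}), (\ref{inner}) and (\ref{outer}), every unit vector $\xi\in\mathcal X$ satisfies
\[
\lambda_j(K)+c\eta^\gamma+{\rm err}\ge\Theta+(H_{K'}-\Theta)[\Gamma\iota u_0\xi].
\]
The map $\Gamma\iota u_0$ is a linear contraction. Either it has a kernel on $\mathcal X$ or its image has dimension $j$. In both cases some unit vector makes the right side at least $\min(\lambda_j(K'),\Theta)$, in the second case by the min--max principle.

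Take $r$ and then $\Lambda$ to be large enough powers of $1/\eta$. Then ${\rm err}\lesssim\eta$ whenever $K_0\ge\eta^{-n}$, for a fixed large $n$. The choice $\eta=K_0^{-1/n}$ proves (\ref{compare}) with $\delta=\gamma/n$. Exchanging $K$ and $K'$ shows that $\min(\lambda_j(K),\Theta)$ is a Cauchy sequence. It lies within $cK^{-\delta}$ of its limit, uniformly in $j$.

\scap{Identification of the limit.}
By (\ref{limsup}), the limit is at most $\min(\nu_j,\Theta)$. For the converse, leave the lifted state $u_0\xi$ on the line, with its norm taken modulo translations. There the momentum sums become integrals, $C=\pi\int\cE^2dz$, and $Y$ and $\Xi$ are given by the Schwartz kernels themselves. Since $\tau(x)=1/x$ on the line, (\ref{HY}) holds for $H_\infty$ with no error. The bound on $W$ is unchanged. Thus (\ref{return}) and (\ref{inner}) hold with $H_\infty$ in place of $H_{K'}$.

The vectors $\Gamma\iota u_0\xi$ have finite Coulomb energy and compact support in the open simplices. Mollifying them in momentum multiplies them by bounded functions of the relative positions that tend to $1$. By dominated convergence and (\ref{equiv}), they are limits of smooth trial functions in the form norm. The min--max step therefore gives $\min(\nu_j,\Theta)\le\lambda_j(K)+cK^{-\delta}$, and the limit equals $\min(\nu_j,\Theta)$.

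For $j=1$ the limit is also $\lambda_*$, which is less than $\Theta$. Hence $\nu_1=\lambda_*$, and Theorem \ref{thm:limit} is proved. \qed

\end{document}
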